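# Token sliding on cactus graphs in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Token Sliding problem we are given two independent sets of a graph, viewed as placements of tokens. We must decide whether one can be transformed into the other by sliding one token at a time along an edge, so that no two tokens are ever adjacent. The problem is solvable in linear time on trees and is hard on outerplanar graphs. Its complexity on cactus graphs, which lie between these classes, has remained open. We solve it in time $O(n^3)$ on cactus graphs, and in polynomial time on all graphs whose blocks are cycles or complete graphs. On these graphs, two independent sets are equivalent if and only if their tokens can reach the same vertices and they place equally many tokens in each component of the subgraph induced by those vertices. The proof is constructive and yields a sequence of $O(n^4)$ slides for every yes-instance.

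## 1 Introduction

Reconfiguration problems ask whether two feasible solutions can be connected by small changes that preserve feasibility. A central example is Token Sliding, introduced by Hearn and Demaine [6]. Tokens occupy an independent set of a graph, and a step moves one token to a neighboring vertex while keeping the set independent. One may think of identical robots that travel in a network and must keep a safety distance.

The problem is difficult even on graphs that closely resemble trees. It is PSPACE-complete on graphs of bounded bandwidth [10], and it was recently shown to be hard on outerplanar graphs [11]. On trees, Demaine et al. [4] gave a linear-time algorithm. The natural next class consists of the *cactus graphs*, in which every edge lies on at most one cycle. Its complexity is listed as open in [11].

On a tree, the only obstructions are tokens that can never move. Cycles create obstructions of another kind. Take two triangles with a common vertex $w$, and put one token on each of the two edges that avoid $w$. Both tokens can move, but neither can ever enter $w$. The obstruction disappears if one token can leave its triangle through another vertex. In a larger graph, the room needed for this may be far away, and it may become available only after other obstructions have been removed.

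We handle these dependencies by growing regions in which every vertex is known to be reachable. Each part of a region that hangs from a single vertex can be organized as a stack, and the capacity of that stack depends only on the graph. No other arrangement of the tokens makes more room. Counting tokens therefore suffices to decide whether a region can grow.

### 1.1 Our results

A *block-cactus graph* is a graph in which every block is a cycle or a complete graph. This class contains all cactus graphs and all block graphs. For an independent set $I$ of $G$, let $\Lambda(I)$ be the set of vertices that can be occupied after some sequence of slides starting from $I$.

> **Theorem 1.1.** Let $I$ and $J$ be independent sets of a block-cactus graph $G$. Then $I$ can be transformed into $J$ if and only if $\Lambda(I)=\Lambda(J)$ and every component of $G[\Lambda(I)]$ contains equally many vertices of $I$ and of $J$.

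> **Theorem 1.2.** Token Sliding can be solved in time $O(n^2(n+m))$ on block-cactus graphs with $n$ vertices and $m$ edges, and hence in time $O(n^3)$ on cactus graphs. For every yes-instance, a sequence of $O(n^4)$ slides can be computed in polynomial time.

### 1.2 Related work

The closest work is that of Hoang and Uehara [7], who proposed an algorithm for cactus graphs based on rigid tokens and on cycles that confine their tokens. To our knowledge, its correctness proof has a gap that has not been repaired. The two obstructions that they identified also appear in our algorithm, as components that are *heavy* for a vertex. We do not use any of their statements.

The plan of removing obstructions and then comparing token counts goes back to Demaine et al. [4], and Lemma 3.1 below is a form of their theorem for trees. Francis and Prabhakaran [5] solved the problem on block graphs. The idea of assigning capacities to parts of the block tree appears in their work.

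Token Sliding is also polynomial-time solvable on cographs [8] and on claw-free graphs [3]. Bartier, Bousquet and Mouawad [2] asked about outerplanar graphs, and recent hardness results for small treewidth include [1, 11]. The variant in which tokens are added and removed is polynomial-time solvable on cactus graphs [9].

### 1.3 Organization of the paper

Section 2 fixes notation and Section 3 treats trees. In Section 4 we define capacities and show that they can be attained by stacks. In Section 5 we develop normal forms. Section 6 gives the algorithm and proves both theorems.

## 2 Preliminaries

**Graphs.** All graphs are finite and simple, and $n$ denotes the number of vertices of the graph under consideration. We write $N(v)$ and $N[v]$ for open and closed neighborhoods. A *block* is a bridge or a maximal 2-connected subgraph. We regard edges and triangles as complete blocks, so a *cycle block* has length at least four. Induced subgraphs of block-cactus graphs are block-cactus graphs.

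**Branches and sides.** Let $G$ be connected. A *branch at* $v$ is the vertex set $D$ of a component of $G-v$. Exactly one block of $G[D\cup\{v\}]$ contains $v$, and we call it the *first block* of $D$. A *side at* $v$ is the union of $\{v\}$ and any collection of branches at $v$.

Let $B$ be a block and let $c\in V(B)$. The branches at $c$ that are disjoint from $B$ are said to *hang from* $B$. Together with $c$ they form a side, which we denote by $H_c$ when $B$ is clear. The sides $H_c$, for $c\in V(B)$, partition $V(G)$.

**Token sliding.** A *configuration* is an independent set. A *slide* changes a configuration $I$ into a configuration $(I\setminus\{x\})\cup\{y\}$, where $x\in I$ and $xy$ is an edge. Slides are reversible. Two configurations are *equivalent* if a sequence of slides joins them. A configuration $I$ of $G$ is *free* if $\Lambda(I)=V(G)$. We often use the fact that no token can slide onto a vertex with two occupied neighbors.

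## 3 Trees

A configuration $I$ is *matched* if some matching $M$ with $|M|=|I|$ covers it. Each edge of $M$ then contains exactly one token. We record three observations.

- Every subset of a matched configuration is matched.
- Slides preserve being matched. Suppose that a token slides from $x$ to $y$ and $xy\notin M$. Then $y$ is not covered by $M$, since otherwise its partner would be a second occupied neighbor. We may therefore replace the edge at $x$ by $xy$.
- On a path with $q$ vertices, every configuration of size at most $\lfloor q/2\rfloor$ is matched. If an end is unoccupied, match all tokens toward that end. Otherwise two consecutive tokens have distance at least three, and we match all tokens toward that gap.

**Lemma 3.1.** *Let $I$ be a matched configuration of a tree $T$.*

*(a) Any given vertex can be vacated with $O(n)$ slides. If $I\neq\emptyset$, it can also be occupied with $O(n)$ slides.*

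*(b) Every matched configuration of size $|I|$ can be reached with $O(n^2)$ slides.*

*Proof.* (a) Root $T$ at the given vertex $x$, and let $M$ be a matching for $I$. Move every token to the lower end of its matching edge, treating deeper edges first. These slides are valid: the children of a lower end are uncovered or are upper ends that have already been vacated. Now $x$ is unoccupied.

Choose an edge of $M$ whose upper end $a$ is closest to $x$. No other vertex on the path from $a$ to $x$ is covered, and every token is a child of its partner. Hence no other token is adjacent to this path, and the token of the chosen edge can walk to $x$.

(b) We use induction on $n$ and may assume that $I\ne\emptyset$. Either two leaves $u,u'$ have a common neighbor $v$, or some leaf $u$ has a neighbor $v$ of degree at most two. We apply the following step to both configurations.

In the first case, vacate $u'$ as in (a). If $u'v\in M$, its token is now on $v$, and we replace this edge by $uv$. The result is matched in $T-u'$.

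In the second case, bring a token to $u$ as in (a). The remaining edges of $M$ avoid $u$ and $v$, so the other tokens are matched in $T-\{u,v\}$, which is a tree or empty.

Each step uses $O(n)$ slides, and the induction hypothesis applies. ∎

## 4 Capacities and stacks

Throughout Sections 4 and 5, $G$ is a connected block-cactus graph.

### 4.1 Capacities

For every branch $D$ at a vertex $v$, we define an integer $\beta(D)\geq0$ and a bit $\varphi(D)$. Informally, $D$ can store $\beta(D)$ tokens away from $N(v)$, and $\varphi(D)=1$ means that it can take one further token in $N(v)$.

For a side $H$, let $\beta(H)$ be the sum of $\beta$ over its branches, and let $\varphi(H)$ be the maximum of $\varphi$ over its branches. Both are zero if $H$ has no branches. A vertex $c$ of a block $B$ is *soft* if $\varphi(H_c)=1$, and *hard* otherwise.

The definition for branches is recursive. Let $B$ be the first block of $D$, let $h$ be the number of soft vertices of $B-v$, and put
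$$\sigma=\sum_{c\in V(B)\setminus\{v\}}\beta(H_c).$$
If $B$ is a cycle block, write $B-v$ as a path $c_1,\dots,c_q$. If moreover $h\ge1$, let $z_1,\dots,z_h$ be its soft vertices in order. They divide the hard vertices into possibly empty *runs* $Q_0,\dots,Q_h$, of sizes $q_0,\dots,q_h$. We define:

| First block | $\beta(D)$ | $\varphi(D)=1$ if and only if |
|---|---|---|
| complete | $\sigma+h$ | $B-v$ has a hard vertex |
| cycle, $h=0$ | $\sigma+\lfloor (q-1)/2\rfloor$ | $q$ is even |
| cycle, $h\geq1$ | $\sigma+h+\sum_{i=0}^h\lfloor q_i/2\rfloor$ | $q_0$ or $q_h$ is odd |

These values depend only on $G[D\cup\{v\}]$ and $v$. They can be computed in linear time along the block tree.

A set $\mathcal I$ of configurations is *connected* if any two members are joined by slides that stay in $\mathcal I$. It *covers* a vertex set $X$ if every vertex of $X$ is occupied in some member.

**Lemma 4.1.** *Let $\mathcal I$ be a connected set of configurations of $G$, and let $I\in\mathcal I$.*

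*(a) Suppose that $\mathcal I$ covers a branch $D$ at $v$, and that $v$ has $t\leq1$ neighbors in $I\cap D$. Then $|I\cap D|\leq\beta(D)+t\,\varphi(D)$.*

*(b) Suppose that $\mathcal I$ covers a side $H$ at $c$. Then $|I\cap H|\leq\beta(H)+1$. If equality holds, then either $c\in I$, or $\varphi(H)=1$ and $c$ has a neighbor in $I\cap H$.*

*Proof.* We first derive (b) for $H$ from (a) for its branches. If $c$ has no neighbor in $I\cap H$, then (a) gives $|I\cap(H\setminus\{c\})|\le\beta(H)$, and (b) follows.

Otherwise $c\notin I$. Take a sequence in $\mathcal I$ from a configuration containing $c$ to $I$, and consider its last slide out of $c$. Immediately after this slide, $c$ has at most one occupied neighbor in $H$. By (a), the side then contains at most $\beta(H)+\varphi(H)$ tokens. This number does not change afterwards, since $c$ stays unoccupied. This proves (b).

We now prove (a) by induction on $|D|$, using the notation from the definition. For $c\in V(B)\setminus\{v\}$, put
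$$e(c)=|I\cap H_c|-\beta(H_c),$$
so that $|I\cap D|=\sigma+\sum_c e(c)$. By induction, (b) holds for each $H_c$. Thus $e(c)\le1$, and a hard vertex with $e(c)=1$ is occupied.

If $B$ is complete, then $\sum_c e(c)$ is at most $h$ plus the number of occupied hard vertices of $B-v$. That number is at most $t\,\varphi(D)$.

If $B$ is a cycle block and $h=0$, then $\sum_c e(c)$ is at most the number of tokens on $c_1,\dots,c_q$. This is at most $\lfloor(q-1)/2\rfloor$ if both ends are unoccupied, and at most $\lfloor q/2\rfloor$ if one is.

It remains to treat a cycle block with $h\ge1$. The run $Q_0$ contributes at most $\lfloor q_0/2\rfloor$, unless $q_0$ is odd and $c_1$ is occupied, in which case it contributes at most one more. The same holds for $Q_h$ and $c_q$. For $1\leq i\le j\leq h$, let $Z_{ij}$ be the subpath of $B-v$ from $z_i$ to $z_j$, and put
$$A(i,j)=\sum_{c\in Z_{ij}}e(c)-(j-i+1)-\sum_{\ell=i}^{j-1}\lfloor q_\ell/2\rfloor .$$
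It suffices to show that $A(1,h)\le0$.

Suppose otherwise, and choose $i\le j$ with $A(i,j)\geq1$ and $j-i$ minimum. Then $i<j$. For $i\le\ell<j$ we have
$$A(i,j)=A(i,\ell)+\Big(\sum_{c\in Q_\ell}e(c)-\lfloor q_\ell/2\rfloor\Big)+A(\ell+1,j).$$
The outer terms are at most zero by minimality, and the middle term is at most one. Hence all three bounds are attained. It follows that $e(z_i)=e(z_j)=1$, that each of these $q_\ell$ is odd, and that $e(c)=1$ at every odd position of each of these runs.

Consider any member of $\mathcal I$ with these values of $e$ on $Z_{ij}$. By (b), the odd positions of the runs are occupied. The vertices of $Z_{ij}$ are therefore alternately unoccupied and occupied, with both ends unoccupied. Again by (b), each end has an occupied neighbor in its own side. So every unoccupied vertex of $Z_{ij}$ has two occupied neighbors.

The values of $e$ on $Z_{ij}$ can change only through a slide along an edge of $B$ that meets $Z_{ij}$. Such a slide would end on an unoccupied vertex of $Z_{ij}$, which is impossible. Since $\mathcal I$ is connected, $z_i$ is unoccupied in all its members. This contradicts the assumption that $\mathcal I$ covers $D$. ∎

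For $v\in V(G)$, regard $H=V(G)$ as a side at $v$, and put $\kappa_G(v)=\beta(H)+\varphi(H)$.

**Corollary 4.2.** *If $G$ has at least two vertices and $I$ is free, then $|I|\leq\kappa_G(v)$ for every vertex $v$.*

*Proof.* Apply Lemma 4.1(b) to the equivalence class of $I$ and to a member in which a neighbor of $v$ is occupied. ∎

### 4.2 Stacks

We next show that a branch can be filled to its capacity, one token at a time.

**Lemma 4.3.** *Let $D$ be a branch at $v$, and write $\beta=\beta(D)$ and $\varphi=\varphi(D)$. There are vertices $s_1,\dots,s_{\beta+\varphi}\in D$ such that:*

1. *none of $s_1,\dots,s_\beta$ is adjacent to $v$, and if $\varphi=1$, then $s_{\beta+1}$ is adjacent to $v$;*
2. *for each $j$, some path from $v$ to $s_j$ in $G[D\cup\{v\}]$ avoids $N[s_1]\cup\dots\cup N[s_{j-1}]$.*

We call $s_1,\dots,s_\beta$ the *inner slots* of $D$, and $s_{\beta+1}$ its *outer slot*. By the second property, the slots form an independent set.

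*Proof.* We use induction and the notation of Section 4.1. For every soft vertex $c$ of $B-v$, let $p(c)$ be the outer slot of one branch of $H_c$ that has such a slot.

Begin the list with the inner slots of the branches of the sides $H_c$, for $c\neq v$, one branch after another. These $\sigma$ slots have no neighbor in $B$. Each is reached by walking in $B$ to the corresponding vertex $c$ and then using the path given by induction. The list continues as follows.

*Complete block.* Append $p(c)$ for every soft $c\neq v$, using the path $v,c,p(c)$. If $B-v$ has a hard vertex, take one as the outer slot.

*Cycle block with $h=0$.* Append $c_{q-1},c_{q-3},\dots$, reaching each along $v,c_1,c_2,\dots$. The list ends with $c_2$ if $q$ is odd, and with the outer slot $c_1$ if $q$ is even.

*Cycle block with $h\geq1$.* For $i=h,h-1,\dots,1$, append $p(z_i)$ and then the first $\lfloor q_{i-1}/2\rfloor$ odd positions of $Q_{i-1}$, counted from $z_i$. The last vertex of a run is never used, so all these slots can be reached along $v,c_1,c_2,\dots$. Then append the first $\lfloor q_h/2\rfloor$ odd positions of $Q_h$, counted from $z_h$, reaching them along $v,c_q,c_{q-1},\dots$. If $q_0$ is odd, then $c_1$ is neither listed nor adjacent to a listed slot, and we take it as the outer slot. Otherwise, if $q_h$ is odd, we take $c_q$. ∎

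We resolve all choices by a fixed ordering of the vertices of the input graph. The slots of $D$ then depend only on $G[D\cup\{v\}]$ and $v$, and $p(c)$ depends only on $G[H_c]$ and $c$. We use the notation $p(c)$ for every soft vertex of every block.

Write $D[j]=\{s_1,\dots,s_j\}$. The branch $D$ is *stacked* in $I$ if $I\cap D=D[j]$ for some $j$. If $D$ is stacked, has an empty slot, and $v$ is occupied, then the token on $v$ can walk to the next slot in at most $n$ slides. We call this a *push*. Its reverse, a *pop*, is possible whenever $D$ is stacked, $D$ contains a token, and $N[v]\setminus D$ contains none.

## 5 Normal forms

### 5.1 Normal forms at a vertex

A configuration is *normal at* $v$ if every branch at $v$ is stacked and $N[v]$ contains at most one token. In a nonempty normal configuration, $v$ is occupied or can be occupied by one pop.

**Lemma 5.1.** *Any two configurations of equal size that are normal at $v$ are joined by $O(n^2)$ slides.*

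*Proof.* If the outer slot of a branch at $v$ is occupied, pop its token. If $v$ is then occupied and some branch has an empty inner slot, push the token into that branch.

Now either $v$ and all inner slots are occupied, or all tokens lie on inner slots. The size determines which case occurs. In the first case the configuration is unique. In the second case, a pop followed by a push moves a token from any branch to any branch with an empty inner slot. At most $n$ such transfers are needed. ∎

### 5.2 Moving across a block

Let $B$ be a block. Let $B^+$ be the subgraph induced by $V(B)$ and the vertices $p(c)$ for all soft $c\in V(B)$. Each $p(c)$ is a leaf of $B^+$. Let $S_B$ be the set of inner slots of all branches hanging from $B$. No vertex of $S_B$ has a neighbor in $B^+$.

A configuration $I$ is *$B$-standard* if every branch hanging from $B$ is stacked and one of the following holds.

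- **(S1)** $I\subseteq S_B$.
- **(S2)** $S_B\subsetneq I\subseteq S_B\cup V(B^+)$, no soft vertex of $B$ is occupied, and:
  - if $B$ is complete, then $B$ contains a token only if every $p(c)$ is occupied;
  - if $B$ is a cycle block without soft vertices, then it contains fewer than $|V(B)|/2$ tokens;
  - if $B$ is a cycle block with a soft vertex, then on every maximal path of hard vertices of $B$, at most half of the vertices are occupied.

**Lemma 5.2.** *Any two $B$-standard configurations of equal size are joined by $O(n^2)$ slides.*

*Proof.* The size determines whether (S1) or (S2) holds. Under (S1), we transfer tokens one at a time by a pop, a walk in $B$, and a push. Under (S2), we leave $S_B$ untouched and work in $B^+$.

Suppose that $B$ is complete. If neither configuration has a token on $B$, move tokens between leaves along paths $p(c),c,c',p(c')$. Otherwise both configurations occupy all the leaves $p(c)$ and one hard vertex, so one slide suffices.

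Suppose that $B$ is a cycle block without soft vertices. Two consecutive vertices of $B$ are unoccupied. We can therefore rotate all tokens by one step, beginning with the token just behind this gap. In this way we vacate a fixed vertex $x$ in both configurations. Both are then matched in the path $B-x$, and Lemma 3.1(b) applies.

Finally, suppose that $B$ is a cycle block with a soft vertex $z$. The graph $T=B^+-\{z,p(z)\}$ is a tree. In both configurations the tokens in $T$ are matched: match each occupied $p(c)$ to $c$, and match the other tokens within their paths of hard vertices.

If $p(z)$ is unoccupied in one of the configurations, we fill it as follows. The tree $T$ contains a token. Let $x,y$ be the neighbors of $z$ on $B$. By Lemma 3.1(a), we can first vacate $y$ and then occupy $x$. The number of tokens on $\{x,y\}$ goes from at most one to at least one, and each slide changes it by at most one. Stop when it equals one, and move that token through $z$ to $p(z)$. The remaining tokens are still matched in $T$.

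Once $p(z)$ is occupied in both configurations, Lemma 3.1(b) completes the proof. ∎

**Lemma 5.3.** *Suppose that $k\leq\kappa_G(v)$ for every vertex $v$.*

*(a) For every block $B$ and every $v\in V(B)$, some configuration of size $k$ is both $B$-standard and normal at $v$.*

*(b) Any two normal configurations of size $k$, at possibly different vertices, are joined by $O(n^3)$ slides.*

*Proof.* (a) Let $D$ be the branch at $v$ with first block $B$. Place tokens on the inner slots of the other branches at $v$, and then on the inner slots of $D$, in order, until $k$ tokens have been placed or these slots are full. At most one token remains. Put it on $p(v)$ if $v$ is soft in $B$, and otherwise on the outer slot of $D$. The required slot exists because $k\le\kappa_G(v)$. The result is normal at $v$.

The conditions for being $B$-standard can be read off from the lists in Lemma 4.3. The only case that needs a calculation is a cycle block in which $v$ is hard and $h\geq1$. Here $Q_h$, $v$ and $Q_0$ form one maximal path of hard vertices. Its number of tokens is at most
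$$\lfloor q_0/2\rfloor+\lfloor q_h/2\rfloor+\varphi(D)=\lfloor(q_0+q_h+1)/2\rfloor,$$
as required.

(b) If the two vertices lie in a common block, then (a) and Lemmas 5.1 and 5.2 give a sequence of $O(n^2)$ slides. In general, repeat this along a path between the two vertices. ∎

### 5.3 Adding a vertex

The next lemma turns a whole region into a stack for a new vertex $w$. It is essential that the slides avoid $w$, since other regions may still prevent tokens from entering it.

**Lemma 5.4.** *Suppose that $R=G-w$ is connected, so that $D=V(R)$ is a branch at $w$. Let $I$ be a configuration of size $k$ that is free in $R$ and normal in $R$ at some vertex. Then $k\le\beta(D)+\varphi(D)$, and $I$ can be transformed into $D[k]$ by $O(n^3)$ slides in $R$.*

*Proof.* If $R$ has one vertex, then $k=1$, $\beta(D)=0$, $\varphi(D)=1$ and $I=D[1]$. Otherwise Corollary 4.2 shows that Lemma 5.3 applies in $R$. Let $B$ be the first block of $D$, let $F=B-w$, and let $\sigma$ and $h$ be as in the definition of $\beta(D)$.

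*Case 1: $B$ is an edge $wc$.* Then $\beta(D)=\kappa_R(c)\ge k$, and $D[k]$ is normal at $c$ in $R$. Apply Lemma 5.3(b).

*Case 2: $B$ is complete and has at least three vertices.* Then $F$ is a complete block of $R$ with the same sides $H_c$. By Lemma 5.3, we can transform $I$ into an $F$-standard configuration. Such a configuration has at most $\sigma+h$ tokens outside $F$, and it has a token on $F$ only if $F$ has a hard vertex. Hence $k\le\beta(D)+\varphi(D)$. The configuration $D[k]$ is $F$-standard as well, so Lemma 5.2 applies.

*Case 3: $B$ is a cycle block.* Now $F=c_1,\dots,c_q$ is a path of bridges of $R$. We simulate $R$ by a tree $T$. Start with $F$. For every branch $E$ hanging from $B$ at some $c_i$, attach to $c_i$ a path $P_E$ with $2\beta(E)+\varphi(E)$ new vertices. The tree has $O(n)$ vertices.

A configuration $X$ of $T$ *represents* the vertex set of $R$ that agrees with $X$ on $F$ and equals $E[\,|X\cap P_E|\,]$ on each hanging branch $E$. This is well defined, because $P_E$ holds at most $\beta(E)+\varphi(E)$ tokens. The represented set is independent. Indeed, the outer slot of $E$ is used only if $P_E$ holds $\beta(E)+1$ tokens, and then the vertex of $P_E$ next to $F$ is occupied.

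A slide within a path $P_E$ does not change the represented configuration. A slide within $F$ is also a slide in $R$. A slide between $F$ and $P_E$ is simulated by a push or a pop. By Lemma 3.1(b), any two configurations represented by matched configurations of size $k$ are therefore joined by $O(n^3)$ slides in $R$.

To represent $E[j]$, place tokens on the first $j$ odd positions of $P_E$, counted from its free end, and match each toward $F$. This uses the attachment vertex only if the outer slot of $E$ is occupied.

By Lemma 5.3, we may assume that $I$ is normal at $c_1$. Since $k\le\kappa_R(c_1)$, we may also assume that $c_1$ is unoccupied. Unfolding the lists of Lemma 4.3 along the bridges of $F$ shows that every hanging branch is stacked, and that every token is of one of two kinds:

- it lies on an inner slot of a hanging branch;
- for some $i$, it lies on $c_{i+1}$ or on the outer slot of a branch hanging at $c_i$.

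There is at most one token of the second kind for each $i$, and we match it to $c_i$. Thus $I$ is represented by a matched configuration of $T$.

Deleting a leaf and its neighbor reduces the matching number of a forest by one. We apply this $\sigma$ times to shorten the paths $P_E$, and then once at each soft vertex. Only the runs of hard vertices and some isolated vertices remain, where all of $F$ counts as one run if $h=0$. Consequently,
$$k\leq\sigma+h+\sum_{\text{runs }Q}\lfloor|Q|/2\rfloor .$$
The right-hand side equals $\beta(D)$ if $h\geq1$, and $\beta(D)+\varphi(D)$ if $h=0$.

It follows that $D[k]$ is defined and has at most $\lfloor|Q|/2\rfloor$ tokens on each run $Q$. Match these tokens within their runs, and match each occupied $p(c)$ to $c$. This shows that $D[k]$ is also represented by a matched configuration, which completes the proof. ∎

## 6 The algorithm

Let $G$ now be any block-cactus graph, and let $I$ be a configuration. We grow a vertex set $L\supseteq I$.

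Let $w\notin L$, and let $R$ be a component of $G[L]$ that contains a neighbor of $w$. Then $D=V(R)$ is a branch at $w$ in $G[D\cup\{w\}]$. We call $R$ *heavy for* $w$ if $|I\cap D|>\beta(D)$, where $\beta(D)$ is computed in that graph.

**Algorithm.** Start with $L=I$. As long as some vertex $w\notin L$ has a neighbor in $L$ and at most one component of $G[L]$ is heavy for $w$, add $w$ to $L$. Return $L$.

**Lemma 6.1.** *The algorithm returns $\Lambda(I)$ in time $O(n^2(n+m))$. Moreover, $O(n^4)$ slides transform $I$ into a configuration whose restriction to each component of $G[\Lambda(I)]$ is free and normal in that component.*

*Proof.* We maintain a configuration $I'$, obtained from $I$ by slides in $G[L]$, whose restriction to each component of $G[L]$ is free and normal in that component. In particular, $I'$ and $I$ have the same positive number of tokens in each component. Initially all components are single occupied vertices, and we take $I'=I$.

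Suppose that $w$ is added. Let $D_1,\dots,D_t$ be the vertex sets of the components adjacent to $w$, and put $k_i=|I\cap D_i|$. By Lemma 5.4, we can transform $I'\cap D_i$ into $D_i[k_i]$ within $G[D_i]$. Different components do not interfere, and together these transformations use $O(n^3)$ slides.

The set $D_i[k_i]$ contains one neighbor of $w$ if its component is heavy, and none otherwise. The configuration on the new component is therefore normal at $w$. It is nonempty, so $w$ can be occupied. Every other vertex of the new component can still be occupied by slides within its old component. Thus the invariant is preserved. It implies that $L\subseteq\Lambda(I)$, and the total number of slides is $O(n^4)$.

At termination, every vertex $w\notin L$ with a neighbor in $L$ has two heavy components. Let $R$ be one of them. Apply Lemma 4.1(a) in $G[V(R)\cup\{w\}]$ to the set of configurations reachable from $I\cap V(R)$ within $R$. This set is connected and covers $V(R)$. Since $R$ is heavy, each of its members contains a neighbor of $w$.

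Hence $w$ has at least two occupied neighbors in every configuration reachable from $I$ within $G[L]$. No token can be the first to leave $L$, and so $\Lambda(I)=L$.

There are at most $n$ additions. Each requires testing at most $n$ vertices, and each test takes time $O(n+m)$. ∎

*Proof of Theorems 1.1 and 1.2.* Equivalent configurations have the same set $\Lambda$, and no token can move between components of $G[\Lambda]$. The conditions of Theorem 1.1 are therefore necessary.

Suppose that they hold. By Lemma 6.1, we can transform $I$ and $J$ into configurations that are free and normal in each component of $G[\Lambda(I)]$. On a component with one vertex, the two configurations agree. On any other component they have equal size, so Corollary 4.2 and Lemma 5.3(b) join them. Altogether this uses $O(n^4)$ slides.

Two runs of the algorithm decide the conditions within the stated time, and cactus graphs have $O(n)$ edges. All transformations above are explicit and can be computed in polynomial time. ∎

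## Conclusion and future work

We have shown that Token Sliding is polynomial-time solvable on cactus graphs and, more generally, on block-cactus graphs. On these graphs, the reachable vertices and the token counts in their components determine the equivalence class of a configuration.

We did not optimize the exponents. Already on paths, $\Omega(n^2)$ slides can be necessary [4]. It would be interesting to know whether $O(n^2)$ slides always suffice on cactus graphs, and whether the decision problem can be solved there in linear time. Another natural question is the complexity on graphs whose blocks are arbitrary but of bounded size.
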